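\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zero sets of polynomials with positive coefficients]
{Characterization of the limits of zero sets of polynomials with all positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
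We determine, in any number of variables, which closed positive $(1,1)$-currents on projective space are limits of normalized zero divisors of polynomials with positive coefficients. They are the currents whose potential is invariant under conjugation and satisfies $u(z_1,\dots,z_n)\le u(|z_1|,\dots,|z_n|)$. On the projective line this is a theorem of Bergweiler and Eremenko. We deduce it from a Hermitian result: apart from symmetry, the Cauchy--Schwarz inequality is the only restriction on limits of zero divisors of squared norms. As an application, we prove a large deviation principle for the zero divisors of random polynomials with positive, real or complex coefficients in every dimension. On the projective line such principles are due to Ghosh--Zeitouni, Zeitouni--Zelditch and Butez.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Polynomials with positive coefficients occur as generating functions in combinatorics and probability and as partition functions in statistical mechanics. They usually come in sequences of growing degree, and a basic question is how positivity restricts the limiting distribution of their zeros.

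In one variable the answer is due to Bergweiler and Eremenko \cite{BE15}. A measure is such a limit if and only if it is symmetric about the real axis and its logarithmic potential satisfies $u(z)\le u(|z|)$. Ghosh and Zeitouni \cite{GhZ16} used this to prove a large deviation principle for random polynomials with exponentially distributed coefficients. The theorem of \cite{BE15} rests on De Angelis' description \cite{DA03} of the polynomials whose large powers have all positive coefficients (see \cite{MS20} for nonnegative coefficients). Tan and To \cite{TT18} extended De Angelis' theorem to several variables by means of the Hermitian Positivstellensatz of Catlin and D'Angelo \cite{CD99}. They suggested that applications of the same kind might follow, and left this open.

In this paper we solve the problem of zero distribution in every dimension. Let $n\ge2$ and $X:=\PP^{n-1}(\C)$. For $z,w\in\C^n$ we write $\langle z,w\rangle:=\sum z_j\bar w_j$, $\|z\|:=\langle z,z\rangle^{1/2}$ and $|z|:=(|z_1|,\dots,|z_n|)$. A homogeneous polynomial $\sum_{|I|=N}c_Iz^I$ \emph{has all positive coefficients} if $c_I>0$ for every $I$ of length $N$. A \emph{weight} on $X$ is a function $u:\C^n\setminus\{0\}\to[-\infty,\infty)$ with
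\[
u(\lambda z)=u(z)+\log|\lambda|\qquad(\lambda\in\C\setminus\{0\}).
\]
Plurisubharmonic (psh) weights are assumed not to be identically $-\infty$, and continuous weights are assumed finite. The difference of two weights is a function on $X$, and convergence of weights is taken in $L^1(X)$. A psh weight $u$ defines a closed positive $(1,1)$-current $T_u:=dd^cu$ of mass one on $X$. Every such current arises in this way, and it determines $u$ up to a constant. If $p$ is homogeneous of degree $N\ge1$ and $u=N^{-1}\log|p|$, then $T_u$ is the \emph{normalized zero divisor} $N^{-1}[p=0]$.

\medskip
The main result is as follows.

\begin{theorem}\label{thm:main}
For a psh weight $u$ on $X$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $u$ satisfies the two conditions
\begin{description}
\item[(W1)] $u(\bar z)=u(z)$ for all $z$,
\item[(W2)] $u(z)\le u(|z|)$ for all $z$.
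\end{description}
\item There are homogeneous polynomials $p_N$ of degree $N=1,2,\dots$, with all positive coefficients, such that $N^{-1}\log|p_N|\to u$.
\item $T_u$ is a weak limit of normalized zero divisors of homogeneous polynomials with nonnegative coefficients.
\end{enumerate}
\end{theorem}

The case $n=2$ is the theorem of Bergweiler and Eremenko. With no condition on the coefficients, every $T_u$ is a limit of normalized divisors (see \cite{De82a}). Torus-invariant limits in several variables are studied in \cite{BBo26}. Theorem \ref{thm:main} requires no invariance of this kind and no regularity of $u$.

Condition (W2) is the non-strict form of the inequality (Pos3) of \cite{TT18}. It is observed there that $(x_1+x_2)^4-8x_1^2x_2^2$ satisfies the non-strict inequality, although none of its powers has nonnegative coefficients. Theorem \ref{thm:main} says what this inequality does characterize. A nonconstant real homogeneous polynomial $p$ satisfies $|p(z)|\le |p(|z|)|$ exactly when its normalized divisor is a limit of those of polynomials with all positive coefficients. The boundary conditions (Pos1) and (Pos2) of \cite{TT18} leave no trace in the limit.

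We derive Theorem \ref{thm:main} from a Hermitian theorem. A weight on $X\times X$ is a function $\Phi(z,\zeta)$ which is a weight in each variable, and we usually write $\zeta=\bar w$. A \emph{squared norm} of bidegree $(N,N)$ is a nonzero polynomial $P(z,\bar w)=\sum_k g_k(z)\overline{g_k(w)}$, where the $g_k$ are homogeneous of degree $N$. It is \emph{maximal} if the $g_k$ span all homogeneous polynomials of degree $N$. Thus squared norms are the reproducing kernels of Hilbert spaces of such polynomials.

\begin{theorem}\label{thm:herm}
For a psh weight $\Phi$ on $X\times X$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $\Phi$ satisfies the two conditions
\begin{description}
\item[(H1)] $\Phi(z,\bar w)=\Phi(w,\bar z)$ for all $z,w$,
\item[(H2)] $2\Phi(z,\bar w)\le\Phi(z,\bar z)+\Phi(w,\bar w)$ for all $z,w$.
\end{description}
\item There are maximal squared norms $P_N$ of bidegree $(N,N)$, $N=1,2,\dots$, such that $N^{-1}\log|P_N|\to\Phi$.
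\item $dd^c\Phi$ is a weak limit of normalized zero divisors of squared norms.
\end{enumerate}
\end{theorem}

D'Angelo and Varolin \cite{DV04} studied the classes of Hermitian polynomials for which all $k\times k$ matrices $(P(z_i,\bar z_j))$ are positive semidefinite. These classes decrease with $k$ to the squared norms, and the class with $k=2$ is strictly larger than its limit. By Theorem \ref{thm:herm}, all the classes with $k\ge2$ have the same limiting zero distributions.

In one variable a polynomial can be built by placing its zeros. This is not possible in higher dimension, and we proceed differently. We first average $\Phi$ over the unitary group, which preserves (H2) exactly. The averaged weight need not be smooth, but it is real analytic on the diagonal. The key step, Lemma \ref{lem:key}, shows that near the diagonal it lies above the pluriharmonic extension of its diagonal values, up to an error of fourth order. A $\dbar$-argument then produces polynomials to which the theorem of Catlin and D'Angelo applies. The extension from the diagonal goes back to Calabi \cite{Ca53}. The use of $\dbar$-estimates near a totally real submanifold follows \cite{HW68,DS95}, and the passage from $p(x)$ to $p(z_1\bar w_1,\dots,z_n\bar w_n)$ is taken from \cite{TT18}.

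Hypersurfaces are the only case in which positivity imposes a restriction. If homogeneous polynomials $f_1,\dots,f_k$ have a common zero set of codimension $k$ in $X$, call their intersection cycle divided by $\prod\deg f_j$ a \emph{normalized complete intersection}.

\begin{proposition}\label{prop:codim}
Let $2\le k\le n-1$. Every normalized complete intersection of $k$ real polynomials is a weak limit of normalized complete intersections of $k$ polynomials with all positive coefficients.
\end{proposition}

We turn to random polynomials. Fix a continuous psh weight $v$ with $v(z)=v(|z|)$, and put $\|p\|_v:=\max|p|e^{-Nv}$ for $p$ of degree $N$. Let $a_{N,I}>0$ satisfy $\log(a_{N,I}\|z^I\|_v)=o(N)$ uniformly in $|I|=N$. The Kac ensemble has $v=\log\max|z_j|$ and $a_{N,I}=1$. The Kostlan ensemble has $v=\log\|z\|$ and $a_{N,I}^2=N!/I!$. Let $\K$ be $\C$, $\R$ or $(0,\infty)$, and consider
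\[
p_N(z):=\sum_{|I|=N}\xi_I\,a_{N,I}\,z^I,
\]
where the $\xi_I$ are independent copies of a $\K$-valued random variable $\xi$. We assume that $\xi$ has a bounded density on $\K$, that this density is bounded below by a positive constant near $0$, and that $\exp(|\xi|^\gamma)$ is integrable for some $\gamma>0$.

The Monge--Amp\`ere energy of a continuous psh weight $\psi$ is
\[
\E(\psi):=\frac1n\sum_{j=0}^{n-1}\int_X(\psi-v)\,T_\psi^{\,j}\wedge T_v^{\,n-1-j}.
\]
For an arbitrary psh weight $u$, let $\E(u)\in[-\infty,\infty)$ be the infimum of $\E(\psi)$ over continuous psh weights $\psi>u$. Let $\T$ be the compact space of all currents $T_u$, and for $T\in\T$ let $u_T$ be its potential with $\max(u_T-v)=0$. Put $\T_\C:=\T$. Let $\T_\R\subset\T$ be defined by (W1), and $\T_{(0,\infty)}\subset \T$ by (W1) and (W2). Finally, let $\beta:=2$ if $\K=\C$ and $\beta:=1$ otherwise.

\begin{theorem}\label{thm:ldp}
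The currents $N^{-1}[p_N=0]$ satisfy a large deviation principle in $\T$ with speed $N\binom{N+n-1}{n-1}$ and good rate function
\[
\mathcal I(T)=\begin{cases}-\beta\,\E(u_T)&\text{if }T\in\T_\K,\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

For $n=2$, results of this type are due to Zeitouni--Zelditch \cite{ZZ10}, Butez \cite{Bu16}, Ghosh--Zeitouni \cite{GhZ16} and Butez--Zeitouni \cite{BZ17}. For the Kac ensemble with positive coefficients and a compactly supported measure $\mu\in\T_{(0,\infty)}$, our rate is $\int\log|1-z|\,d\mu-\frac12\iint\log|z-w|\,d\mu\,d\mu$, as in \cite{GhZ16}. Those proofs use the joint density of the zeros, which is not available for hypersurfaces. For $n\ge3$, deviation estimates at the same speed were obtained in \cite{SZZ08} for complex Gaussian coefficients, and we know of no earlier large deviation principle. The cases $\K=\C$ and $\K=\R$ follow rather quickly from a theorem of Berman and Boucksom \cite{BB10}. The case of positive coefficients needs in addition a uniform version of Theorem \ref{thm:main}, namely Proposition \ref{prop:dom}.

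Section \ref{sec:back} collects the facts that we need on weights and on squared norms. In Section \ref{sec:construct} we construct squared norms from a weight satisfying (H1) and (H2). Theorems \ref{thm:main} and \ref{thm:herm} and Proposition \ref{prop:codim} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:ldp} in Section \ref{sec:random}.

\section{Plurisubharmonic weights and Catlin--D'Angelo's Positivstellensatz}\label{sec:back}

In this section $M$ is either $X$ or $X\times X$, and integrals over $M$ are taken with respect to the Fubini--Study probability measure. A \emph{form of degree $N$} is a holomorphic section of $\mathcal O(N)$ or $\mathcal O(N,N)$ respectively, that is, a homogeneous or bihomogeneous polynomial. We define involutions on forms and on weights by
\[
p^*(z):=\overline{p(\bar z)},\quad u^*(z):=u(\bar z),\quad
P^*(z,\bar w):=\overline{P(w,\bar z)},\quad \Phi^*(z,\bar w):=\Phi(w,\bar z),
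\]
and call the fixed elements \emph{symmetric}. The symmetric forms are the real polynomials when $M=X$ and the Hermitian ones when $M=X\times X$. For a continuous weight $\psi$, let $B_N^\C(\psi)$ be the set of forms $q$ of degree $N$ with $|q|\le e^{N\psi}$, and let $B_N(\psi)$ be the set of its symmetric elements. If $\psi$ is symmetric, the decomposition $q=\frac12(q+q^*)+\frac12(q-q^*)$ gives
\begin{equation}\label{eq:balls}
B_N^\C(\psi)\subset B_N(\psi)+iB_N(\psi)\subset 2B_N^\C(\psi).
\end{equation}

We use four standard facts.
\begin{description}
\item[(F1)] If psh weights $u_j$ converge to a psh weight $u$, then $\limsup u_j\le u$ at every point, and $\max(u_j-\Psi)\to\max(u-\Psi)$ for every continuous weight $\Psi$. The psh weights with $\max(u-\Psi)=0$ form a compact set, on which $u\mapsto dd^cu$ is a homeomorphism onto its image. (See \cite{GZ17}.)
\item[(F2)] Every psh weight $u$ is a decreasing limit of smooth strictly psh weights \cite{BK07}. Hence, if $\Psi>u$ is continuous, there is a continuous psh weight $\psi$ with $u<\psi<\Psi$ and with $\int(\psi-u)$ as small as we please. If $u$ is symmetric, then $\psi$ can be chosen symmetric.
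\item[(F3)] Let $\psi$ be a continuous psh weight and $\eps>0$. For all large $N$ and every point $a$, some $q\in B_N^\C(\psi)$ satisfies $|q(a)|\ge e^{N(\psi(a)-\eps)}$. (Apply Tian's theorem \cite{Ti90} to a smooth strictly psh weight uniformly close to $\psi$.)
\item[(F4)] Let $\Phi$ be a locally bounded psh weight on $X\times X$, and let $g$ be a smooth $\dbar$-closed $(0,1)$-form with values in $\mathcal O(N,N)$, $N\ge1$. Then $\dbar E=g$ has a solution with $\int|E|^2e^{-2N\Phi}\le C\int|g|^2e^{-2N\Phi}$, where $C$ depends only on $n$. (This is the H\"ormander--Demailly estimate \cite{De82b}; the positivity is supplied by the anticanonical bundle.)
\end{description}

\begin{theorem}[Catlin--D'Angelo \cite{CD99}; see {\cite[Theorem 2.1]{TT18}}]\label{thm:CD}
Let $P$ be a nonconstant Hermitian bihomogeneous polynomial. Suppose that
\begin{enumerate}[(i)]
\item $P(z,\bar z)>0$ for $z\ne0$;
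\item the domain $\{z:P(z,\bar z)<1\}$ is strongly pseudoconvex;
\item $|P(z,\bar w)|^2<P(z,\bar z)P(w,\bar w)$ whenever $z,w$ are linearly independent.
\end{enumerate}
Then $P^m$ is a maximal squared norm for all large $m$.
\end{theorem}

\begin{lemma}\label{lem:closed}
A psh weight which satisfies one of (W1), (W2), (H1), (H2) almost everywhere satisfies it everywhere. Each of these conditions is preserved under convergence of psh weights.
\end{lemma}

\begin{proof}
A psh function is at every point the limit of its means over shrinking balls. So if it is almost everywhere at most an upper semicontinuous function, then it is so everywhere. This gives the first assertion. Now let $u_j\to u$, and pass to a subsequence converging almost everywhere. If the $u_j$ satisfy (W2), then by (F1)
\[
u(z)=\lim u_j(z)\le\limsup u_j(|z|)\le u(|z|)
\]
for almost every $z$. The argument for (H2) is the same, and (W1) and (H1) are clear.
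\end{proof}

The next lemma says that a random perturbation of a form is rarely much smaller than its allowed size.

\begin{lemma}\label{lem:generic}
Let $\psi$ be a continuous psh weight. Let $B_N$ denote either $B_N^\C(\psi)$ or, if $\psi$ is symmetric, $B_N(\psi)$. Let $r_N$ be any forms of degree $N$, and let $\eta>0$. For all large $N$, the set of $q\in B_N$ with
\[
\int\big(\psi-N^{-1}\log|r_N+q|\big)^+<\eta
\]
has at least half the volume of $B_N$.
\end{lemma}

\begin{proof}
The set $B_N$ is a centrally symmetric convex body, whose real dimension $D$ is polynomial in $N$. Choose $q$ uniformly in $B_N$. Fix $\eps>0$ and a point $a$, normalized so that $\psi(a)=0$. By (F3) and \eqref{eq:balls}, for large $N$ some functional $\lambda(q)=\Re(e^{i\theta}q(a))$ has maximum $\mu\ge\frac12e^{-\eps N}$ on $B_N$. By Brunn's theorem, the density $f$ of $\lambda(q)$ is largest at $0$ and satisfies $f(y)\ge f(0)(1-|y|/\mu)^{D-1}$ for $|y|\le\mu$. Integrating gives $f\le D/(2\mu)$. Therefore
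\[
\Prob\big(|r_N(a)+q(a)|\le t\big)\le 2De^{\eps N}t\qquad(t>0).
\]
So the expectation of $(-N^{-1}\log|r_N(a)+q(a)|)^+$ is at most $\eps+(1+\log2D)/N$, uniformly in $a$. Take $\eps=\eta/4$, and apply Fubini's theorem and Markov's inequality.
\end{proof}

We will combine this lemma with the obvious inequality
\begin{equation}\label{eq:L1}
\int|u'-u|\le\int(\Psi-u)+\int(u-u')^+\qquad\text{whenever }u,u'\le\Psi.
\end{equation}

\section{Hermitian weights and associated bihomogeneous polynomials}\label{sec:construct}

Throughout this section $\Phi$ is a psh weight on $X\times X$ satisfying (H1) and (H2), and $\varphi(z):=\frac12\Phi(z,\bar z)$. The aim is the following proposition.

\begin{proposition}\label{prop:sandwich}
Let $\Psi>\Phi$ be a continuous weight and let $\eta>0$. There is a maximal squared norm $P$, of some bidegree $(d,d)$ with $d\ge1$, such that
\begin{enumerate}[(i)]
\item $d^{-1}\log|P|<\Psi$ on $X\times X$;
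\item $d^{-1}\log P(z,\bar z)>\Phi(z,\bar z)$ for all $z\ne0$;
\item $\int(\Phi-d^{-1}\log|P|)^+<\eta$.
\end{enumerate}
\end{proposition}

We first note that $\varphi$ is a psh weight. It is upper semicontinuous, and it is not identically $-\infty$ by (H2). If $\varphi(a)>-\infty$, then $\varphi\ge\Phi(\cdot,\bar a)-\varphi(a)$ with equality at $a$. This gives the sub-mean value inequality at $a$.

The \emph{diagonal} is the set of points $([z],[\bar z])$ of $X\times X$. It is a compact, real analytic, totally real submanifold of maximal dimension. The function
\[
\sigma(z,w):=\log\frac{\|z\|\,\|w\|}{|\langle z,w\rangle|}\in[0,\infty]
\]
vanishes exactly on the diagonal, and near the diagonal it is comparable to the squared distance to it. We will use the following curves. Given orthonormal vectors $e,f$, let $H$ be the Hermitian matrix which exchanges $e$ and $f$ and vanishes on their orthogonal complement. For $\tau=s+it\in\C$ put
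\begin{equation}\label{eq:curves}
z_\tau:=\exp(\tau H)e,\qquad w_\tau:=\exp(-\bar\tau H)e.
\end{equation}
Then $(z_\tau,\bar w_\tau)$ is holomorphic in $\tau$, and
\[
(z_\tau,w_\tau)=(e^{itH}z_s,e^{itH}w_s),\qquad \sigma(z_\tau,w_\tau)=\log\cosh2s.
\]
Replacing $s$ by $-s$ exchanges $z_\tau$ and $w_\tau$. Every pair of non-orthogonal lines has the form $([z_s],[w_s])$. Indeed, choose representatives with $\|z\|=\|w\|$ and $\langle z,w\rangle=1$, and take $e$ and $f$ along the orthogonal vectors $z+w$ and $z-w$.

On the unitary group $U(n)$, with Haar measure $dk$, consider the probability densities
\[
\rho(k)=\rho_j(k):=c_j\big(1+|n+\tr k|^2\big)^j.
\]
They are strictly positive, invariant under conjugation, and polynomial in $k$ and $\bar k$. As $j\to\infty$ they tend to zero uniformly outside any neighborhood of the identity. Put
\[
\Phi_\rho(z,\bar w):=\int\Phi(kz,\overline{kw})\rho(k)\,dk,\qquad
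\varphi_\rho(z):=\int\varphi(kz)\rho(k)\,dk.
\]
In the next two lemmas we assume that $\Phi-\log(\|z\|\|w\|)$ is bounded. Then $\Phi_\rho$ is a psh weight with the same bound. It satisfies (H1) and (H2), and $\Phi_\rho(z,\bar z)=2\varphi_\rho(z)$.

\begin{lemma}\label{lem:avg}
The function $g:=\varphi_\rho-\log\|z\|$ is real analytic on $X$. Moreover $\varphi_{\rho_j}\ge\varphi-\eps_j$, where the constants $\eps_j$ tend to $0$.
\end{lemma}

\begin{proof}
Fix a unit vector $z$. For $h\in U(n)$ we have $\varphi_\rho(hz)=\int\varphi(kz)\rho(kh^{-1})\,dk$, which is a polynomial in $h$ and $\bar h$. This proves the first assertion.

Let $h_\theta$ fix $z$ and act on $z^\perp$ as multiplication by $e^{i\theta}$. Since $\rho$ is invariant under conjugation, $\varphi_\rho(z)=\int\varphi(h_\theta kz)\rho(k)\,dk$. Write $kz=\langle kz,z\rangle z+y$ with $y\perp z$, so that $h_\theta kz=\langle kz,z\rangle z+e^{i\theta}y$. Averaging over $\theta$ and using the sub-mean value inequality, we get
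\[
\varphi_\rho(z)\ge\varphi(z)+\int\log|\langle kz,z\rangle|\,\rho(k)\,dk.
\]
The last integral does not depend on $z$. It tends to $0$ as $j\to\infty$, because $\log|\langle kz,z\rangle|$ is integrable on $U(n)$, and is continuous and zero at the identity.
\end{proof}

By Lemma \ref{lem:avg}, $g$ extends from the diagonal to a holomorphic function $G(z,\bar w)$ on a neighborhood of it. By uniqueness of the extension, $\overline{G(z,\bar w)}=G(w,\bar z)$. Thus
\[
\Gamma_\rho(z,\bar w):=\langle z,w\rangle\,e^{2G(z,\bar w)}
\]
is a Hermitian holomorphic section of $\mathcal O(1,1)$ near the diagonal. It has no zeros there, and $\Gamma_\rho(z,\bar z)=e^{2\varphi_\rho(z)}$.

\begin{lemma}\label{lem:key}
There is a constant $C$ such that $\Phi_\rho-\log|\Gamma_\rho|\ge-C\sigma^2$ near the diagonal.
\end{lemma}

\begin{proof}
The function $D(z,w):=\varphi(z)+\varphi(w)-\Phi(z,\bar w)$ is bounded, and it is nonnegative by (H2). Write
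\[
V:=\Phi_\rho-\log|\Gamma_\rho|=B-D_\rho,
\]
where
\[
B:=\varphi_\rho(z)+\varphi_\rho(w)-\log|\Gamma_\rho|,\qquad D_\rho:=\int D(kz,kw)\rho(k)\,dk.
\]
Restrict these functions to a curve \eqref{eq:curves}, with $|s|$ small. The constants below do not depend on $e$ and $f$. The three functions are even in $s$ and vanish when $s=0$, and $V$ is bounded and subharmonic in $\tau$. Since $B$ is smooth,
\[
|B|+|\partial_t^2B|\le Cs^2.
\]
Next,
\[
D_\rho(s,t)=\int D(kz_s,kw_s)\,\rho(ke^{-itH})\,dk.
\]
The density $\rho$ is smooth and strictly positive, so its second derivatives are bounded by a multiple of $\rho$. Since $D\ge0$, it follows that $D_\rho$ is smooth in $t$ and $|\partial_t^2D_\rho|\le CD_\rho$.

For small $a>0$, let $m(a)\in[0,\infty)$ be the supremum of $-V$ over $\{\sigma<\log\cosh2a\}$. On the strip $|s|<a$ we obtain
\[
\partial_t^2V\le Cs^2+C(B-V)\le K:=C_1\big(a^2+m(a)\big).
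\]
The radial mollifications $V_\eps$ of $V$ in the $\tau$-plane are subharmonic and satisfy the same bound on slightly smaller strips. Hence $\partial_s^2V_\eps\ge-K$. Since $V$ is subharmonic, $V_\eps\to V$ at every point. So $s\mapsto V(s,0)+Ks^2/2$ is convex on $(-a,a)$. It is also even and zero at $0$, and therefore nonnegative. Letting $e$ and $f$ vary, we conclude that
\[
m(a)\le\tfrac12C_1a^2\big(a^2+m(a)\big).
\]
Thus $m(a)\le C_1a^4$ as soon as $C_1a^2\le1$. As $\log\cosh2a$ is comparable to $a^2$, the lemma follows.
\end{proof}

We now drop the boundedness assumption on $\Phi$.

\begin{proposition}\label{prop:reg}
Let $\Psi>\Phi$ be a continuous weight. There are constants $\kappa,\delta>0$, a locally bounded psh weight $\wt\Phi$ satisfying (H1) and (H2), and a Hermitian holomorphic section $\Gamma$ of $\mathcal O(1,1)$ without zeros on $\{\sigma<4\delta\}$, with the following properties. Here $\wt\varphi(z):=\frac12\wt\Phi(z,\bar z)$.
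\begin{enumerate}[(i)]
\item $\wt\Phi<\Psi$ and $\wt\varphi>\varphi$.
\item $\Gamma(z,\bar z)=e^{2\wt\varphi(z)}$, and $\wt\varphi-\kappa\log\|z\|$ is smooth and psh.
\item $\wt\Phi-\log|\Gamma|\ge\kappa\sigma/2$ on $\{\sigma<4\delta\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (H1) and (H2) are preserved under taking maxima. Replacing $\Phi$ by $\max\{\Phi,\log(\|z\|\|w\|)-A\}$ with $A$ large, we may assume that $\Phi-\log(\|z\|\|w\|)$ is bounded. Choose $\eps>0$ with $\Phi\le\Psi-5\eps$. By the uniform continuity of $\Psi-\log(\|z\|\|w\|)$ and Lemma \ref{lem:avg}, we can fix $\rho=\rho_j$ such that $\Phi_\rho\le\Psi-4\eps$ and $\varphi_\rho\ge\varphi-\eps/3$. Put
\[
\wt\Phi:=(1-\kappa)\Phi_\rho+\kappa\log(\|z\|\|w\|)+2\eps,\qquad
\Gamma:=\langle z,w\rangle\,e^{2(1-\kappa)G+2\eps}.
\]
Then (i) holds for small $\kappa>0$, and (ii) is clear. By Lemma \ref{lem:key},
\[
\wt\Phi-\log|\Gamma|=(1-\kappa)\big(\Phi_\rho-\log|\Gamma_\rho|\big)+\kappa\sigma\ge\kappa\sigma-C\sigma^2.
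\]
This gives (iii) for small $\delta$.
\end{proof}

In the next two lemmas we keep the notation of Proposition \ref{prop:reg} and assume that $\Psi$ is symmetric. We set
\[
\Theta(z,\bar w):=\min\{\Psi(z,\bar w),\ \wt\varphi(z)+\wt\varphi(w)\}.
\]
This is a symmetric continuous weight with $\Theta\ge\wt\Phi$ and $\Theta>\Phi$.

\begin{lemma}\label{lem:dbar}
There are $c>0$ and, for all large $N$, Hermitian forms $R_N$ of degree $N$ such that
\[
|R_N-\Gamma^N|\le e^{N(\Theta-c)}\ \text{ on }\{\sigma\le\delta\},\qquad
|R_N|\le e^{N(\Theta-c)}\ \text{ on }\{\sigma\ge\delta\}.
\]
\end{lemma}

\begin{proof}
Let $\chi:X\times X\to[0,1]$ be smooth, equal to $1$ on $\{\sigma\le2\delta\}$ and supported in $\{\sigma<3\delta\}$. By (F4) and Proposition \ref{prop:reg}(iii), we can solve $\dbar E=\Gamma^N\dbar\chi$ with
\[
\int|E|^2e^{-2N\wt\Phi}\le Ce^{-2N\kappa\delta}.
\]
Then $R:=\chi\Gamma^N-E$ is a form of degree $N$. On $\{\sigma<2\delta\}$ the section $R-\Gamma^N=-E$ is holomorphic. On $\{\sigma>\delta/2\}$ we have $|\chi\Gamma^N|\le e^{N(\wt\Phi-\kappa\delta/4)}$. Since $\Theta\ge\wt\Phi$, we get
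\[
\int_{\{\sigma<2\delta\}}|R-\Gamma^N|^2e^{-2N\Theta}+\int_{\{\sigma>\delta/2\}}|R|^2e^{-2N\Theta}\le Ce^{-N\kappa\delta/2}.
\]
Apply the mean value inequality on coordinate balls of a fixed small radius. By the continuity of $\Theta$, the radius can be chosen so that $\Theta$, in a local trivialization, varies by less than $\kappa\delta/16$ on each ball. This gives both estimates for $R$, with $c=\kappa\delta/8$ and $N$ large. They also hold for $R^*$, and we take $R_N:=\frac12(R+R^*)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $c>0$ be a constant for which Lemma \ref{lem:dbar} holds. For all large $N$ and every $Q\in B_N(\Theta-c)$, the form $P:=R_N+Q$ satisfies the hypotheses of Theorem \ref{thm:CD}, and $P(z,\bar z)\ge\frac12e^{2N\wt\varphi(z)}$.
\end{lemma}

\begin{proof}
On $\{\sigma<4\delta\}$ put $b:=\wt\varphi(z)+\wt\varphi(w)-\log|\Gamma|$. This function is continuous and vanishes on the diagonal. By (H2) for $\wt\Phi$ and Proposition \ref{prop:reg}(iii), $b\ge\kappa\sigma/2$. Choose $\delta_1<\delta$ such that $b\le c/2$ on $\{\sigma\le\delta_1\}$. On this set $|P/\Gamma^N-1|\le2e^{-cN/2}$. So for large $N$ we can write
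\[
P=\Gamma^Ne^{l}\quad\text{on }\{\sigma<\delta_1\},
\]
where $l$ is holomorphic, $\overline{l(z,\bar w)}=l(w,\bar z)$, and $l=O(e^{-cN/2})$. By Cauchy's estimates, the $C^2$ norm of $l$ on $\{\sigma\le\delta_1/2\}$ is also $O(e^{-cN/2})$.

In particular $\log P(z,\bar z)=2N\wt\varphi(z)+l(z,\bar z)$. This gives the stated lower bound, and hence hypothesis (i). By Proposition \ref{prop:reg}(ii), the form $dd^c\log P(z,\bar z)$ on $X$ is strictly positive for large $N$. Each complex tangent space of $\{P(z,\bar z)=1\}$ is transversal to the radial direction, so it projects isomorphically onto a tangent space of $X$. Hence the Levi form is positive definite, which is hypothesis (ii).

For (iii), consider first the set $\{\sigma\le\delta_1/2\}$. There
\[
\log\frac{P(z,\bar z)P(w,\bar w)}{|P(z,\bar w)|^2}=2Nb+\Lambda,\qquad
\Lambda:=l(z,\bar z)+l(w,\bar w)-2\Re l(z,\bar w).
\]
Along $s\mapsto(z_s,w_s)$ the function $\Lambda$ is even and vanishes at $s=0$. Hence $|\Lambda|\le Ce^{-cN/2}\sigma$, and
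\[
2Nb+\Lambda\ge(N\kappa-Ce^{-cN/2})\sigma.
\]
For large $N$ this is positive whenever $\sigma>0$. On the remaining set $\{\sigma\ge\delta_1/2\}$, Lemma \ref{lem:dbar} gives
\[
|P(z,\bar w)|\le\big(e^{-N\kappa\delta_1/4}+2e^{-cN}\big)e^{N(\wt\varphi(z)+\wt\varphi(w))}.
\]
Together with the lower bound on the diagonal, this proves (iii) for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
Choose a symmetric continuous weight $\Psi_1$ with $\Phi<\Psi_1<\Psi$, and carry out the construction above with $\Psi_1$ in place of $\Psi$. Decrease $c$ so that $\Phi<\Theta-c$. By (F2) there is a symmetric continuous psh weight $\psi$ with $\Phi<\psi<\Theta-c$. For large $N$, Lemma \ref{lem:generic} provides $Q\in B_N(\psi)$ such that $P:=R_N+Q$ satisfies (iii) with $d=N$.

We have $|\Gamma|\le e^{\wt\Phi}\le e^\Theta$ on $\{\sigma\le\delta\}$. Hence $|P|\le3e^{N\Psi_1}$ everywhere, and (i) holds for large $N$. Since $2\wt\varphi(z)\ge\Phi(z,\bar z)+c$, the lower bound in Lemma \ref{lem:stable} gives (ii) for large $N$. By that lemma and Theorem \ref{thm:CD}, some power of $P$ is a maximal squared norm. Passing to this power does not affect (i), (ii) or (iii).
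\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:herm}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
The implication (b)$\implies$(c) is clear.

\smallskip\noindent
\underline{(c)$\implies$(a)}: If $P$ is a squared norm of bidegree $(N,N)$, then $N^{-1}\log|P|$ satisfies (H1) and, by the Cauchy--Schwarz inequality, (H2). These conditions are not affected by adding a constant. By (F1), convergence of the currents implies convergence of the potentials after constants are added. So (a) follows from Lemma \ref{lem:closed}.

\smallskip\noindent
\underline{(a)$\implies$(b)}: Given $\eta>0$, choose a continuous $\Psi>\Phi$ with $\int(\Psi-\Phi)<\eta$, and let $P$ be given by Proposition \ref{prop:sandwich}. By \eqref{eq:L1}, $d^{-1}\log|P|$ is within $2\eta$ of $\Phi$. For $N=md+j$ with $0\le j<d$, put $P_N:=P^m\langle z,w\rangle^j$. A product of maximal squared norms is a maximal squared norm, so $P_N$ is one. Also $N^{-1}\log|P_N|\to d^{-1}\log|P|$. A diagonal argument as $\eta\to0$ gives (b).
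\end{proof}

For Theorem \ref{thm:main} we need two lemmas. Write $\R^n_+$ for the closed positive orthant and put $\ell(z):=z_1+\dots+z_n$.

\begin{lemma}\label{lem:toric}
Let $u$ be a psh weight satisfying (W1) and (W2), and let $\Psi>u$ be a continuous weight. There is a homogeneous polynomial $r$ of some degree $d\ge1$, with all positive coefficients, such that $d^{-1}\log|r|<\Psi$ everywhere and $d^{-1}\log r>u$ on $\R^n_+\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $z\zeta$ for the coordinatewise product, and set $u(0)=\Psi(0)=-\infty$. Then $\Phi(z,\zeta):=u(z\zeta)$ is a psh weight on $X\times X$, and (W1) gives (H1). By (W2), $u(|z|)$ is the maximum of $u$ on the torus through $z$. It is therefore psh and torus-invariant, and so $u(e^{t_1},\dots,e^{t_n})$ is convex in $t\in\R^n$. If all coordinates of $z$ and $w$ are nonzero, it follows that
\[
2u(z\bar w)\le2u(|z||w|)\le u(z\bar z)+u(w\bar w).
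\]
By Lemma \ref{lem:closed}, $\Phi$ satisfies (H2).

Choose $A$ such that $\log(\sqrt n\|z\|)-A\le\Psi(z)$ for all $z$, and put
\[
\Psi'(z,\zeta):=\max\{\Psi(z\zeta),\ \log(\|z\|\|\zeta\|)-A\}.
\]
This is a continuous weight with $\Psi'>\Phi$. Let $P=\sum c_{IJ}z^I\bar w^J$ be given by Proposition \ref{prop:sandwich} for $\Phi$ and $\Psi'$. The matrix $(c_{IJ})$ is positive definite, so $r(x):=\sum c_{II}x^I$ has all positive coefficients. Moreover $r(z\zeta)$ is the mean of $P(tz,\bar t\zeta)$ over $t$ in the unit torus of $\C^n$, and both $\Phi$ and $\Psi'$ are invariant under $(z,\zeta)\mapsto(tz,\bar t\zeta)$. Taking $\zeta=(1,\dots,1)$, we get $|r|<e^{d\Psi}$ from Proposition \ref{prop:sandwich}(i). Taking $z=\zeta=(\sqrt{x_1},\dots,\sqrt{x_n})$, we get $r(x)>e^{du(x)}$ from Proposition \ref{prop:sandwich}(ii).
\end{proof}

The second lemma is an instance of the method of types.

\begin{lemma}\label{lem:types}
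Let $r$ be homogeneous of degree $d\ge1$ with all positive coefficients. For $N=md+j$ with $0\le j<d$, put $r_N:=r^m\ell^j$. There is a constant $C$ such that, for $N\ge2$ and $|I|=N$, the coefficient of $x^I$ in $r_N$ is at least
\[
N^{-C}\inf_{x\in(0,\infty)^n}r(x)^{N/d}x^{-I}.
\]
\end{lemma}

\begin{proof}
Write $r=\sum_{|J|=d}b_Jx^J$. For a probability vector $\pi=(\pi_J)$ put $S(\pi):=\sum\pi_J\log(b_J/\pi_J)$. Then
\[
\log r(e^{t_1},\dots,e^{t_n})=\max_\pi\Big(S(\pi)+\sum\pi_J\,J\cdot t\Big).
\]
By the minimax theorem there is $\pi$ with $\frac Nd\sum\pi_JJ=I$ for which the infimum in the lemma equals $\exp(\frac NdS(\pi))$. Put
\[
m_J:=\lfloor N\pi_J/d\rfloor,\qquad m':=\sum m_J,\qquad I':=\sum m_JJ.
\]
Then $I'\le I$ in each coordinate, and $0\le m-m'=O(1)$. By Stirling's formula, the coefficient of $x^{I'}$ in $r^{m'}$ is at least
\[
m'!\prod_J\frac{b_J^{m_J}}{m_J!}=\exp\Big(\frac NdS(\pi)+O(\log N)\Big).
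\]
The remaining factor $r^{m-m'}\ell^j$ belongs to a fixed finite set of polynomials with all positive coefficients. So its coefficient of $x^{I-I'}$ is bounded below by a positive constant.
\end{proof}

We can now show that a single translation moves a whole ball of polynomials into the positive cone.

\begin{proposition}\label{prop:dom}
Let $u$ be a psh weight satisfying (W1) and (W2), and let $\Psi>u$ be a continuous weight. There are a symmetric continuous psh weight $\psi$ with $u<\psi<\Psi$ and real forms $r_N$ of degree $N$ with the following property. For all large $N$ and every $q\in B_N(\psi)$, the polynomial $r_N+q$ has all positive coefficients and satisfies $|r_N+q|\le e^{N\Psi}$.
\end{proposition}

\begin{proof}
Take $r$ from Lemma \ref{lem:toric} and $r_N$ from Lemma \ref{lem:types}. By (W2), $u(z)<d^{-1}\log r(|z|)$ for all $z\neq0$. By compactness and (F2), there are $c>0$ and a symmetric continuous psh weight $\psi$ such that
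\[
d^{-1}\log|r|\le\Psi-c,\qquad u(z)<\psi(z)<\min\{\Psi(z),\,d^{-1}\log r(|z|)\}-c.
\]
Let $q\in B_N(\psi)$. Then $|r_N+q|\le Ce^{N(\Psi-c)}$, which is at most $e^{N\Psi}$ for large $N$. By Cauchy's inequality on the tori $\{|z|=x\}$, the coefficient of $z^I$ in $q$ has absolute value at most $e^{-cN}\inf_xr(x)^{N/d}x^{-I}$. For large $N$, Lemma \ref{lem:types} shows that this is less than the corresponding coefficient of $r_N$, for every $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Again (b)$\implies$(c) is clear.

\smallskip\noindent
\underline{(c)$\implies$(a)}: If $p$ has nonnegative coefficients, then $|p(\bar z)|=|p(z)|\le p(|z|)$. Now apply (F1) and Lemma \ref{lem:closed}.

\smallskip\noindent
\underline{(a)$\implies$(b)}: Given $\eta>0$, choose a continuous $\Psi>u$ with $\int(\Psi-u)<\eta$. Take $\psi$ and $r_N$ from Proposition \ref{prop:dom}. By Lemma \ref{lem:generic} and \eqref{eq:L1}, for every large $N$ there is $q\in B_N(\psi)$ such that $N^{-1}\log|r_N+q|$ is within $2\eta$ of $u$. The polynomial $r_N+q$ has all positive coefficients. A diagonal argument gives (b).
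\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
Let $f_1,\dots,f_k$ be the given real polynomials, and put $g:=f_1^2+\eps(\sum x_i^2)^{\deg f_1}$. Proper intersections vary continuously with their equations (see \cite{Ch89}). So, as $\eps\to0^+$, the normalized complete intersection of $g,f_2,\dots,f_k$ tends to that of $f_1,\dots,f_k$. It suffices to represent the former exactly.

By P\'olya's theorem \cite{Po28}, $g\ell^b$ has all positive coefficients for all large $b$. Hence we can choose positive integers $a_j,b_j$ and then constants $C_j$ so that
\[
h_2:=f_2^{a_2}+C_2\,g\ell^{b_2},\qquad h_1:=g^{a_1}+C_1h_2\ell^{b_1},\qquad h_j:=f_j^{a_j}+C_jh_2\ell^{b_j}\quad(j\ge3)
\]
are homogeneous and have all positive coefficients. The intersection cycle is unchanged when a multiple of one equation is added to another. It is multiplied by $a$ when one equation is raised to the power $a$. So $h_1,\dots,h_k$ and $g,f_2,\dots,f_k$ have the same normalized complete intersection.
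\end{proof}

\section{Application to random polynomials}\label{sec:random}

In this section we prove Theorem \ref{thm:ldp}. Put $D_N:=\binom{N+n-1}{n-1}$. We use the following result.

\begin{theorem}[Berman--Boucksom {\cite[Theorem A]{BB10}}]\label{thm:BB}
For every continuous psh weight $\psi$ on $X$,
\[
\lim_{N\to\infty}\frac1{2ND_N}\log\frac{\vol B_N^\C(\psi)}{\vol B_N^\C(v)}=\E(\psi).
\]
\end{theorem}

In particular $\E$ is increasing and $\E(\psi+c)=\E(\psi)+c$. From now on we measure volumes in the coordinates $\xi_I$ of $p=\sum\xi_Ia_{N,I}z^I$. We write $\mathcal B_N(\psi)$ for $B_N^\C(\psi)$ if $\K=\C$. Otherwise $\mathcal B_N(\psi)$ stands for $B_N(\psi)$, and $\psi$ is then taken symmetric.

\begin{lemma}\label{lem:vol}
Uniformly in $p$ we have $\|p\|_v=e^{o(N)}\max_I|\xi_I|$. For every continuous psh weight $\psi$ as above,
\[
\log\vol\mathcal B_N(\psi)=\beta ND_N\big(\E(\psi)+o(1)\big).
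\]
\end{lemma}

\begin{proof}
Since $v$ is torus-invariant, Cauchy's inequality gives $|\xi_I|a_{N,I}\|z^I\|_v\le\|p\|_v$. The triangle inequality gives the opposite bound, up to a factor $D_N$. This proves the first assertion. It follows that $\log\vol B_N^\C(v)=o(ND_N)$, and Theorem \ref{thm:BB} gives the second assertion when $\K=\C$. The real case follows, because \eqref{eq:balls} implies $\vol B_N^\C(\psi)=e^{O(D_N)}(\vol B_N(\psi))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Write $T_N:=N^{-1}[p_N=0]$. The set $\T_\K$ is closed by Lemma \ref{lem:closed}. For each continuous weight $\psi$, the set $\{T:u_T<\psi\}$ is open by (F1). Hence $\mathcal I$ is lower semicontinuous. Since $\T$ is compact, it suffices to prove matching upper and lower bounds on neighborhoods of each $T\in\T$ (see \cite[Theorem 4.1.11]{DZ98}). Almost surely $T_N\in\T_\K$, so we may assume $T\in\T_\K$. Put $u:=u_T$, and fix $\eps>0$.

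\smallskip\noindent
\underline{Upper bound}: Let $\psi>u$ be a continuous psh weight, symmetric if $\K\ne\C$. By (F2), the infimum of $\E(\psi)$ over these weights is $\E(u)$. Consider the neighborhood $\mathcal U:=\{T':u_{T'}<\psi\}$ of $T$. If $T_N\in\mathcal U$, then $|p_N|\le\|p_N\|_v\,e^{N\psi}$. So either $p_N\in\mathcal B_N(\psi+\eps)$ or $\|p_N\|_v>e^{\eps N}$. The density of $\xi$ is bounded, so by Lemma \ref{lem:vol} the first event has probability at most
\[
\exp\big(\beta ND_N(\E(\psi)+\eps+o(1))\big).
\]
For large $N$, the second event has probability at most
\[
D_N\Prob\big(|\xi|>e^{\eps N/2}\big)\le CD_N\exp\big(-e^{\gamma\eps N/2}\big),
\]
which is negligible at the speed $ND_N$. Letting $\eps\to0$, we obtain
\[
\limsup_{N\to\infty}\frac1{ND_N}\log\Prob(T_N\in\mathcal U)\le\beta\,\E(\psi).
\]
The infimum of the right-hand side over $\psi$ is $-\mathcal I(T)$.

\smallskip\noindent
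\underline{Lower bound}: Let $\mathcal U$ be any neighborhood of $T$. Choose $\eta>0$ such that $T_{u'}\in\mathcal U$ whenever $\int|u'-u|<2\eta$. By (F2) there is a continuous weight $\Psi$ with $u<\Psi<v+\eps$ and $\int(\Psi-u)<\eta$. If $\K=(0,\infty)$, take $\psi$ and $r_N$ from Proposition \ref{prop:dom}. Otherwise take $r_N=0$ and any continuous psh weight $\psi$ with $u<\psi<\Psi$, symmetric if $\K=\R$.

Let $A_N$ be the set of polynomials $e^{-2\eps N}(r_N+q)$, where $q\in\mathcal B_N(\psi)$ satisfies the inequality of Lemma \ref{lem:generic}. For large $N$, every $p\in A_N$ has its coefficients in $\K$, and its normalized divisor lies in $\mathcal U$ by \eqref{eq:L1}. Moreover $\|p\|_v\le e^{-\eps N}$. By Lemma \ref{lem:vol}, all coordinates $\xi_I$ of $p$ therefore lie in a neighborhood of $0$ in $\K$ on which the density of $\xi$ is at least some $c_0>0$. Hence
\[
\Prob(T_N\in\mathcal U)\ge c_0^{D_N}\vol A_N\ge\tfrac12c_0^{D_N}e^{-2\eps\beta ND_N}\vol\mathcal B_N(\psi).
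\]
By Lemma \ref{lem:vol} and the inequality $\E(\psi)\ge\E(u)$,
\[
\liminf_{N\to\infty}\frac1{ND_N}\log\Prob(T_N\in\mathcal U)\ge\beta\big(\E(u)-2\eps\big).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBo26} T. Bayraktar and A. Bojnik, Zeros of random $P$-polynomials in $\C^d$ with exponential profiles. arXiv:2604.02453.

\bibitem{BE15} W. Bergweiler and A. Eremenko, Distribution of zeros of polynomials with positive coefficients. Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 375--383.

\bibitem{BB10} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium. Invent. Math. \textbf{181} (2010), 337--394.

\bibitem{BK07} Z. B\l ocki and S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds. Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem{Bu16} R. Butez, Large deviations for the empirical measure of random polynomials: revisit of the Zeitouni--Zelditch theorem. Electron. J. Probab. \textbf{21} (2016).

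\bibitem{BZ17} R. Butez and O. Zeitouni, Universal large deviations for Kac polynomials. Electron. Commun. Probab. \textbf{22} (2017).

\bibitem{Ca53} E. Calabi, Isometric imbedding of complex manifolds. Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{CD99} D. Catlin and J. D'Angelo, An isometric imbedding theorem for holomorphic bundles. Math. Res. Lett. \textbf{6} (1999), 43--60.

\bibitem{Ch89} E. M. Chirka, \emph{Complex analytic sets}. Kluwer, Dordrecht, 1989.

\bibitem{DV04} J. D'Angelo and D. Varolin, Positivity conditions for Hermitian symmetric functions. Asian J. Math. \textbf{8} (2004), 215--232.

\bibitem{DA03} V. De Angelis, Asymptotic expansions and positivity of coefficients for large powers of analytic functions. Int. J. Math. Math. Sci. (2003), no. 16, 1003--1025.

\bibitem{De82a} J.-P. Demailly, Courants positifs extr\'emaux et conjecture de Hodge. Invent. Math. \textbf{69} (1982), 347--374.

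\bibitem{De82b} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem{DZ98} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}. Second edition. Springer, New York, 1998.

\bibitem{DS95} J. Duval and N. Sibony, Polynomial convexity, rational convexity, and currents. Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem{GhZ16} S. Ghosh and O. Zeitouni, Large deviations for zeros of random polynomials with i.i.d. exponential coefficients. Int. Math. Res. Not. (2016), no. 5, 1308--1347.

\bibitem{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}. European Mathematical Society, Z\"urich, 2017.

\bibitem{HW68} L. H\"ormander and J. Wermer, Uniform approximation on compact sets in $\C^n$. Math. Scand. \textbf{23} (1968), 5--21.

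\bibitem{MS20} M. Michelen and J. Sahasrabudhe, A characterization of polynomials whose high powers have non-negative coefficients. Discrete Anal. 2020:20, 16 pp.

\bibitem{Po28} G. P\'olya, \"Uber positive Darstellung von Polynomen. Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{SZZ08} B. Shiffman, S. Zelditch and S. Zrebiec, Overcrowding and hole probabilities for random zeros on complex manifolds. Indiana Univ. Math. J. \textbf{57} (2008), 1977--1997.

\bibitem{TT18} C. Tan and W.-K. To, Characterization of polynomials whose large powers have all positive coefficients. arXiv:1701.02040.

\bibitem{Ti90} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds. J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{ZZ10} O. Zeitouni and S. Zelditch, Large deviations of empirical measures of zeros of random polynomials. Int. Math. Res. Not. (2010), no. 20, 3935--3992.

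\end{thebibliography}
\end{document}
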